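\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\ep}{\epsilon}
\newcommand{\etab}{\overline{\eta}}

\begin{document}

\title{The M\"obius function of the composition poset,\\ one part at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagan and Vatter expressed the M\"obius function of the composition poset as a signed count of normal embeddings. We prove their formula by a short induction on the number of parts. Appending a part produces three terms, and two of them always cancel. The same idea gives a single proof of the known formulas for generalized subword order and for direct sums of permutations.
\end{abstract}

For a set $A$, let $A^*$ consist of the finite words $w=w(1)\ldots w(n)$ over $A$. We write $|w|=n$ for the length and $\ep$ for the empty word. A {\it composition\/} is a word over the positive integers $\bbP$, and its letters are its {\it parts}. Compositions are ordered by declaring $u\le w$ when there are indices $i_1<\cdots<i_{|u|}$ with $u(j)\le w(i_j)$ for every $j$. We call such a choice of indices an {\it occurrence\/} of $u$ in $w$. For instance, $32\le 1413$ by way of the second and fourth parts.

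This poset goes back to Bergeron, Bousquet-M\'elou and Dulucq~\cite{bbd}. Its M\"obius function was found by Sagan and Vatter~\cite{sv}, whose answer parallels Bj\"orner's~\cite{bjo} for subword order. They proved it once with a sign-reversing involution and once with discrete Morse theory. Bj\"orner and Sagan~\cite{bs} then gave a proof using formal series in noncommuting variables, following the method of Bj\"orner and Reutenauer~\cite{br}. The formula has since been extended in two directions. McNamara and Sagan~\cite{ms} treated words over a general poset, again by Morse theory. Burstein, Jel\'{\i}nek, Jel\'{\i}nkov\'a and Steingr\'{\i}msson~\cite{bjjs} used involutions on chains to obtain recurrences for direct sums of permutations, which McNamara and Steingr\'{\i}msson~\cite{mst} merged into one formula.

Our purpose is to give a proof that needs only the definition of the M\"obius function and a look at the last part of a composition. Section~\ref{ne} recalls the statement, and Section~\ref{pi} contains the whole proof. In Section~\ref{so}, which is not needed for the main theorem, we adapt the argument to cover both extensions at once. The final section compares our proof with its predecessors and raises a question.

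\section{Compositions and normal embeddings}
\label{ne}

Let $\chi(S)$ be $1$ if the statement $S$ is true and $0$ if it is false, and put $\delta(u,w)=\chi(u=w)$. The {\it M\"obius function\/} of a poset with finite intervals is the unique function $\mu$ such that $\mu(u,w)=0$ for $u\not\le w$ and
\begin{equation}
\label{mu}
\sum_{v\ge u}\mu(v,w)=\delta(u,w)\qquad\mbox{for all $u,w$.}
\end{equation}

If $\eta$ is a word of nonnegative integers, let $\etab$ be the composition left after erasing its zeros. We say $\eta$ is an {\it embedding of $u$ into $w$\/} if $\etab=u$, $|\eta|=|w|$, and $\eta(i)\le w(i)$ for all $i$. The nonzero positions of such an $\eta$ form an occurrence of $u$, so $\etab\le w$.

A {\it run\/} of $w$ is a maximal interval of positions on which $w$ is constant. Following~\cite{sv}, an embedding $\eta$ into $w$ is {\it normal\/} if the conditions below hold at each position $i$.
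\begin{enumerate}
\item The entry $\eta(i)$ is one of $w(i)$, $w(i)-1$, $0$.
\item The entry $\eta(i)$ is nonzero whenever
\begin{enumerate}
\item $w(i)=1$ and $i$ is not the first position of its run, or
\item $w(i)\ge2$ and $i$ is the first position of its run.
\end{enumerate}
\end{enumerate}
The {\it defect\/} $d(\eta)$ is the number of positions with $\eta(i)=w(i)-1$.

\begin{theorem}[Sagan and Vatter~\cite{sv}]
\label{main}
For all $u,w\in\bbP^*$,
$$
\mu(u,w)=\sum_\eta(-1)^{d(\eta)},
$$
where $\eta$ ranges over the normal embeddings of $u$ into $w$.
\end{theorem}

To illustrate, $211$ has four embeddings into $2211$. Of these, $2110$ fails (2a) and $0211$ fails (2b), while $2011$ and $2101$ are normal with defects $0$ and $2$. So $\mu(211,2211)=2$. This agrees with the fact that the open interval is the antichain $\{1211,2111,221\}$.

\section{Proof by induction}
\label{pi}

Given a composition $u$ and an integer $c\ge0$, define
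$$
u/c=\begin{cases}
u\mbox{ with its last part removed}&\mbox{if $u$ ends in a part that is at most $c$,}\\
u&\mbox{otherwise.}
\end{cases}
$$
In particular $u/0=u$ and $\ep/c=\ep$. Juxtaposition denotes concatenation.

\begin{lemma}[Last Part Lemma]
For $u,v\in\bbP^*$ and $c\ge0$, we have $u\le\overline{vc}$ if and only if $u/c\le v$.
\end{lemma}

\begin{proof}
Suppose $u=u'a$ with $a\le c$. An occurrence of $u$ in $vc$ places $u'$ inside $v$, and an occurrence of $u'$ in $v$ extends to one of $u$ by matching $a$ with $c$. In every other case no occurrence of $u$ can use the appended letter, so both conditions say $u\le v$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
Both sides vanish when $u\not\le w$. So by~\eqref{mu} it is enough to show that
$$
F(u,w):=\sum_\eta(-1)^{d(\eta)}\,\chi(u\le\etab)
$$
equals $\delta(u,w)$, where now $\eta$ ranges over the normal embeddings of all compositions into $w$. We induct on $|w|$, for all $u$ simultaneously. To start, $F(u,\ep)=\chi(u\le\ep)=\delta(u,\ep)$.

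Now append a part $k$ to $w$, and let $e=\chi(\mbox{$w$ ends in $k$})$. The normality conditions at the old positions are unchanged, and the new position begins a run exactly when $e=0$. Hence the normal embeddings into $wk$ are the words $\eta c$, where $\eta$ is a normal embedding into $w$ and $c$ is taken from the following table. The factor that $c$ contributes to the sign is shown in parentheses.
$$
\begin{array}{c|l|l}
 & e=0 & e=1\\ \hline
k\ge2 & k\ (+),\quad k-1\ (-) & k\ (+),\quad k-1\ (-),\quad 0\ (+)\\
k=1 & 1\ (+),\quad 0\ (-) & 1\ (+)
\end{array}
$$
By the Last Part Lemma, the embeddings ending in $c$ contribute $\pm F(u/c,w)$ to $F(u,wk)$, and by induction this is $\pm\delta(u/c,w)$. Therefore
\begin{equation}
\label{three}
F(u,wk)=\delta(u/k,w)-\delta(u/(k-1),w)+e\,\delta(u,w).
\end{equation}
This includes the case $k=e=1$, where the last two terms add to zero.

If $u$ does not end in $k$, then $u/k=u/(k-1)$, so the first two terms of~\eqref{three} cancel. The third is zero because $u=w$ would force $e=0$. Thus $F(u,wk)=0=\delta(u,wk)$.

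If $u$ ends in $k$, then $u/(k-1)=u$, and $u=w$ would force $e=1$. So the last two terms cancel, leaving $F(u,wk)=\delta(u/k,w)=\delta(u,wk)$.
\end{proof}

\section{Split orders on words}
\label{so}

The cancellation above depends on very little. For any set $A$, call a partial order on $A^*$ a {\it split order\/} if
\begin{enumerate}
\item[(i)] $\ep$ is the minimum element and all intervals are finite, and
\item[(ii)] $u\le vw$ if and only if $u=xy$ for some words $x\le v$ and $y\le w$.
\end{enumerate}
The order on $\bbP^*$ is an example. In general, a word with several letters is allowed to lie below a single letter.

\begin{theorem}
\label{split}
Give $A^*$ a split order. If $u,w\in A^*$, $b\in A$, and $e=\chi(\mbox{$w$ ends in $b$})$, then
\begin{equation}
\label{rec}
\mu(u,wb)=\sum_{xy=u}\mu(x,w)\,\mu(y,b)+e\,\mu(u,w).
\end{equation}
Consequently, if $|w|=n$ then
\begin{equation}
\label{prod}
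\mu(u,w)=\sum_{y_1\cdots y_n=u}\ \prod_{i=1}^n
\Bigl(\mu(y_i,w(i))+e_i\,\delta(y_i,\ep)\Bigr),
\end{equation}
where $e_i=\chi(\mbox{$i>1$ and $w(i-1)=w(i)$})$. In both sums the factors of $u$ may be empty.
\end{theorem}

\begin{proof}
Iterating~\eqref{rec} gives~\eqref{prod}, and~\eqref{rec} is trivial for $w=\ep$. So assume that $w$ has a last letter $a$.

By (i) and (ii), every word lies above its prefixes and suffixes. Let $u/y$ be the result of removing from $u$ its longest suffix that is at most $y$. Then (ii) shows that $u\le xy$ if and only if $u/y\le x$.

Denote the right side of~\eqref{rec} by $g(u)$. It vanishes unless $u\le wb$, so we must check that $\sum_{v\ge u}g(v)=\delta(u,wb)$. Using~\eqref{mu},
\begin{align*}
\sum_{v\ge u}g(v)
&=\sum_y\mu(y,b)\sum_{x\ge u/y}\mu(x,w)+e\,\delta(u,w)\\
&=\sum_y\mu(y,b)\,\delta(u/y,w)+e\,\delta(u,w).
\end{align*}
If $w$ is not a prefix of $u$ then every term is zero, as is $\delta(u,wb)$. Otherwise write $u=wz$. Then $u/y=w$ exactly when $z\le y$ and $az\not\le y$. Since $z\le az$, this means
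$$
\delta(u/y,w)=\chi(z\le y)-\chi(az\le y).
$$
Applying~\eqref{mu} again, we get
$$
\sum_{v\ge u}g(v)=\delta(z,b)-\delta(az,b)+e\,\delta(u,w).
$$
Both $\delta(az,b)$ and $e\,\delta(u,w)$ equal $\chi(\mbox{$z=\ep$ and $a=b$})$. They cancel, and what remains is $\delta(z,b)=\delta(u,wb)$.
\end{proof}

For a first application, let $P$ be a poset whose principal lower order ideals are finite. {\it Generalized subword order\/} on $P^*$ is defined like the order on $\bbP^*$, with letters compared in $P$. It is a split order, since an occurrence in $vw$ can be cut at the end of $v$. The words below a letter $b$ are $\ep$ and the letters $c\le_P b$. So the factors in~\eqref{prod} involve only the M\"obius function of $P$ with a minimum adjoined, and~\eqref{prod} is the formula of McNamara and Sagan~\cite[Theorem~1.1]{ms}.

Suppose further that $P$ is a rooted forest, so that each interval $[\ep,b]$ is a chain, and let $b^-$ be the element covered by $b$. Then $\mu(y,b)=\delta(y,b)-\delta(y,b^-)$. The nonzero factors in~\eqref{prod} are now the signs in the table of Section~\ref{pi}, with $b$, $b^-$, $\ep$ in place of $k$, $k-1$, $0$, and with the second row used when $b$ is minimal in $P$. This is Sagan and Vatter's extension of Theorem~\ref{main} to rooted forests~\cite{sv}. When $P$ is an antichain it is Bj\"orner's theorem~\cite{bjo}.

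For a second application, order all permutations, including the empty one, by pattern containment. The {\it direct sum\/} $\pi\oplus\tau$ is $\pi$ followed by a copy of $\tau$ whose entries have been increased by the length of $\pi$. Each permutation is uniquely a direct sum of indecomposable ones, so we may view it as a word over the set of indecomposables. A copy of $\sigma$ in $\pi\oplus\tau$ divides into its entries in $\pi$ and its entries in $\tau$. This gives $\sigma=\alpha\oplus\beta$ with $\alpha\le\pi$ and $\beta\le\tau$, and conversely two such copies combine into a copy of $\alpha\oplus\beta$. So we again have a split order, and~\eqref{prod} is the formula of McNamara and Steingr\'{\i}msson~\cite[Proposition~8.1]{mst}. Those authors pointed out its exact analogy with the formula in~\cite{ms}, but did not find a way to deduce it from that result. Theorem~\ref{split} accounts for the analogy.

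\section{Comments and an open problem}

\subsection{Earlier proofs}

The two observations behind Section~\ref{pi} both have precedents. The Last Part Lemma is one step of the greedy construction of the rightmost embedding used in~\cite{sv} and~\cite{bs}. It says that removing and appending a part form a Galois connection, a standard tool for M\"obius functions since Rota~\cite{rota}. Building normal embeddings letter by letter, with the signed choices $k$, $k-1$, $0$, is the idea of the automaton with which Bj\"orner and Sagan~\cite{bs} prove a rationality theorem. For ordinary subword order, an inductive proof is credited in~\cite{sv} to Warnke~\cite{war}.

The saving comes from using the two observations together, one letter at a time. The involution in~\cite{sv} has three rules, and one must verify that they always apply, preserve normality, stay inside the interval, and leave the rightmost embedding unchanged. The proof in~\cite{bs} is the closest to ours. It factors two infinite noncommutative series according to the parts of the lower composition, realizes the incidence algebra by continuous endomorphisms, and then composes the two endomorphisms by telescoping and inverting series. By working instead with the last part of the upper composition, we replace all of these steps with the three terms of~\eqref{three}.

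\subsection{The Tchebyshev recurrence}

Let $\Lambda$ be the poset on $\{a,b,c\}$ whose only strict relations are $a<c$ and $b<c$. Sagan and Vatter conjectured that the values $\mu(a^i,c^j)$ in $\Lambda^*$ are coefficients of Tchebyshev polynomials. This was proved by Tomie~\cite{tom} and rederived in~\cite{ms}. The route proposed in~\cite{sv} was to establish
$$
\mu(a^i,c^j)=2\mu(a^i,c^{j-1})-\mu(a^{i-1},c^{j-1})\qquad\mbox{for $j\ge i\ge1$.}
$$
Since $\mu(\ep,c)=1$ and $\mu(a,c)=-1$, for $j\ge2$ this is just~\eqref{rec} with the letter $c$ appended to $w=c^{j-1}$. For $j=1$ it reads $-1=0-1$.

\subsection{Topology}

The Morse matching in~\cite{sv} also bounds the Betti numbers of an interval, whereas our argument computes only $\mu$. Homotopy types are known for several families of intervals; see~\cite{bjo,ms,mst}. Because Galois connections induce homotopy equivalences, one may hope that the method here can say more.

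\begin{question}
Does~\eqref{rec} lift to a recursive description of the homotopy types, or of the homology groups, of open intervals in a split order?
\end{question}

\end{document}
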